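\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\FC}{\mathcal F}
\newcommand{\VC}{\mathcal V}
\newcommand{\AC}{\mathcal A}
\newcommand{\MC}{\mathcal M}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\e}{\epsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Asymptotic independence for diffusions and continuous martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Sibuya's theorem the components of a non-degenerate Brownian motion are asymptotically independent at any fixed time. Geometric extensions of this theorem require the density, or the limiting shape of the sample clouds. For a model specified by its dynamics, usually neither is known. We extend Sibuya's theorem to continuous semimartingales with bounded, non-degenerate volatility that can be predicted over short time intervals. For uniformly elliptic diffusions the conditional probability of a joint exceedance at level $p$ is at most $C\exp(-c\sqrt{\log(1/p)})$. This order is attained, by a smooth diffusion whose sample clouds are not blunt. For volatility which is only known to lie in a given set, we locate the boundary between asymptotic independence and dependence. Applications include invariant laws, stochastic volatility models and the nonlinear stochastic heat equation.
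\end{abstract}

\noindent{\bf Key words:} Asymptotic independence; blunt; diffusion; martingale; sample cloud; volatility

\noindent{\bf 2020 MSC:} 60G70, 60G44, 60J60, 62H05

\section{Introduction}

This paper gives conditions for asymptotic independence that can be read off from the dynamics of a model. Many multivariate distributions in risk analysis are defined by a stochastic differential equation. The coefficients are known, but the distribution function (df) and the density are not. One would still like to know whether the model can produce simultaneous extremes.

For a pair of random variables let $\chi(p)$ be the probability that one exceeds its upper $p$-quantile, given that the other does. Asymptotic independence means that $\chi(p)\to0$ for $p\to0$. Sibuya \cite{Sibuya} proved this for Gaussian pairs with correlation below one. There are extensions to elliptical distributions \cite{HL} and to random scale constructions \cite{EOW}. Balkema and Nolde \cite{BN1} found the geometric reason: asymptotic independence holds if the scaled sample clouds converge onto a set which is \emph{blunt}, that is, whose closure misses its coordinatewise supremum. Limit sets have since become a standard description of extremal dependence \cite{NW}. If the limit set is not blunt, both dependence classes occur. Criteria for this case are available for homothetic densities \cite{BN2} and for the truncated gamma model \cite{LW}.

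The closest result for diffusions that we know of is due to Saunders, Tsui and Iyengar \cite{STI}. They use small time large deviations to show that the hitting times of a bivariate uniformly elliptic diffusion are asymptotically independent in the lower tail. For the position at a fixed time, large deviations do not decide the question, since the joint and marginal tails may have the same logarithmic asymptotics. Nevertheless Sibuya's theorem holds.

\begin{theorem}\label{t0}
Let $X$ solve $dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t$ in $\RR^d$, starting from a point. Suppose $b$ is bounded and measurable, and $a=\sigma\sigma^T$ is bounded, uniformly continuous and uniformly positive definite. For every $t>0$ any two components of $X_t$ are asymptotically independent, and there are constants $c,C>0$ such that
\begin{equation}\label{rate}
\chi(p)\le C\exp\bigl(-c\sqrt{\log(1/p)}\bigr),\qquad 0<p<1.
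\end{equation}
There is such a diffusion, with $b=0$ and $\sigma$ smooth, for which the reverse inequality holds at $t=1$ with other constants, and whose sample clouds have no blunt limit set.
\end{theorem}

The qualitative statement is a special case of Theorem~\ref{tmain}, which goes further in several ways.
\begin{itemize}
\item No Markov property is needed. The volatility may depend on the past and on other sources of noise.
\item Continuity of the volatility is replaced by a bluntness condition on the covariance ellipse of the last short stretch of the path.
\item The result is an inequality with uniform constants, and it also covers running maxima. It therefore applies to drifts of linear growth, invariant laws, some models with unbounded volatility, and hitting times.
\end{itemize}
Theorem~\ref{tdep} is a converse. It shows that without bluntness, bounded non-degenerate volatility can produce asymptotic dependence. For instance, two orthogonal martingales with volatilities in $[1,\kappa]$ are always asymptotically independent if $\kappa<\sqrt2$, and can be asymptotically dependent if $\kappa>\sqrt2$.

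Section~2 explains the idea and records two martingale bounds. Section~3 contains the criteria for asymptotic independence and dependence. Section~4 proves Theorem~\ref{t0}, and Section~5 gives applications. Three auxiliary estimates are placed in the Appendix.

\section{Asymptotic independence}

\subsection{Heuristics}

Think of two losses which are settled at time 1. Stop at the first moment at which both are within $K$ standard deviations of their thresholds, where the standard deviation refers to the time that remains. Every path which ends in a joint exceedance is stopped.

If little time remains, the rest of the path is nearly Gaussian. For large $K$, Sibuya's theorem then says that a single exceedance is much more likely than a joint one. If much time remains, no Gaussian approximation is available. But such a path has covered a long distance faster than it needed to, and we shall see that these paths form a negligible part of each marginal tail. We thus compare the joint and marginal tails without evaluating either.

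The Gaussian step uses a linear combination of the components, as in Proposition~2.2 of \cite{BN1}. Freezing the coefficients over a short final interval is a familiar device in proofs of absolute continuity \cite{FP}.

\subsection{Sibuya's condition}

Superscripts denote components and subscripts denote time. For a pair $(X^1,X^2)$ with continuous marginal dfs, choose $x_i(p)$ with $\PP\{X^i>x_i(p)\}=p$ and set
\[\chi(p)=\PP\{X^1>x_1(p),\,X^2>x_2(p)\}/p.\]
The pair is \emph{asymptotically independent} if $\chi(p)\to0$ for $p\to0$. We call it \emph{asymptotically dependent} if $\liminf\chi(p)>0$. Both properties are invariant under strictly increasing transformations of the components.

\subsection{Gaussian bounds for martingales}

Filtrations satisfy the usual conditions. We write $\PP_S$ and $\EE_S$ for conditioning on $\FC_S$, and $\varphi$ and $\bar\Phi$ for the standard normal density and tail. The positive constants $c,C$ may change from line to line.

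\begin{lemma}\label{lmart}
Let $M$ be a continuous local martingale on $[0,1]$, $S\le1$ a stopping time, and $V=\qv M_1-\qv M_S$. Let $v>0$ and $z\ge0$ be $\FC_S$-measurable.
\begin{itemize}
\item[\rm(i)] $\PP_S\{\sup_{t\ge S}(M_t-M_S)\ge z\sqrt v\}\le e^{-z^2/2}+\PP_S\{V>v\}$.
\item[\rm(ii)] If $V\le L^2v$ for a constant $L\ge1$, then, with $c=c(L)$,
\[\PP_S\{M_1-M_S>z\sqrt v\}\ge ce^{-(z+2)^2/2}-\PP_S\{V<v\}.\]
\end{itemize}
\end{lemma}
\begin{proof}
By the Dambis--Dubins--Schwarz theorem \cite[V.1]{RY} we may write $M_t-M_S=W(\qv M_t-\qv M_S)$, with $W$ a Brownian motion independent of $\FC_S$. The maximal inequality for $W$ on $[0,v]$ gives (i). For (ii), require that $W(v)>(z+1)\sqrt v$ and that $W\ge W(v)-\sqrt v$ on $[v,L^2v]$. This event has probability $c\bar\Phi(z+1)\ge c\varphi(z+2)$, and it implies $W(V)>z\sqrt v$ unless $V<v$.
\end{proof}

\section{Volatility and covariance ellipses}

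\subsection{Processes with bounded volatility}

\begin{definition}
Let $L\ge1$. A real process $Y$ on $[0,1]$ belongs to $\VC(L)$ if $Y=M+B$, where $M$ is a continuous local martingale, $B$ is adapted, $M_0=B_0=0$, and almost surely, for $0\le r\le t\le1$,
\[\qv M_t-\qv M_r\le L(t-r),\qquad |B_t-B_r|\le L\sqrt{t-r},\qquad \qv M_1-\qv M_t\ge(1-t)/L.\]
\end{definition}

In this subsection constants depend only on $L$.

\begin{lemma}\label{ltail}
Let $Y\in\VC(L)$, let $S$ be a stopping time and let $K\ge0$ be $\FC_S$-measurable. On $\{S<1\}$,
\begin{align}
\PP_S\{Y_1-Y_S>K\sqrt{1-S}\}&\ge ce^{-LK^2},\label{low}\\
\PP_S\Bigl\{\sup_{t\ge S}(Y_t-Y_S)\ge K\sqrt{1-S}\Bigr\}&\le e^{-K^2/(8L)}\qquad\text{if }K\ge2L.\label{up}
\end{align}
The df of $Y_1$ is continuous, and its upper $p$-quantile has order $\sqrt{\log(1/p)}$ for $p\to0$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lmart}(ii) with $v=(1-S)/L$ and $z=(K+L)\sqrt L$, and Lemma~\ref{lmart}(i) with $v=L(1-S)$ and $z=K/(2\sqrt L)$. Taking $S=0$ gives the order of the quantiles.

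For $t<1$ the probability $\PP_t\{Y_1=y\}$ is bounded away from one. This follows from \eqref{low} if $Y_t\ge y-2L\sqrt{1-t}$, and from \eqref{up} otherwise. For $t\uparrow1$ it converges to the indicator of $\{Y_1=y\}$. So this event is null.
\end{proof}

The exponents in \eqref{low} and \eqref{up} differ, so these bounds determine a tail probability only up to a power. Yet they suffice to show that a high level is hardly ever approached early, \emph{relative} to the unknown tail probability.

\begin{proposition}\label{pearly}
There is a constant $\nu=\nu(L)>0$ such that for $Y\in\VC(L)$, $s\in(0,1)$ and $4L\le K\le ys^\nu/4$,
\[\PP\Bigl\{\sup_{t\le1-s}Y_t\ge y-K\Bigr\}\le Ce^{-K^2}\,\PP\{Y_1>y\}.\]
\end{proposition}
\begin{proof}
Let $\eta=1/(96L^2)$ and define $\nu$ by $(1-\eta)^\nu=1/2$. For $j\ge0$ set
\[s_j=(1-\eta)^j,\qquad t_j=1-s_j,\qquad x_j=y/2^{j+1},\qquad k_j=x_j/\sqrt{s_j}.\]
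Let $n$ be the first index with $s_n\le s$. Then $k_n\ge x_n\ge ys^\nu/4\ge K$. Also $k_j^2\ge2k_{j+1}^2$ for all $j$. Let $S_j$ be the hitting time of the level $y-x_j>0$, and let $G_j=\{S_j\le t_j\}$. The event $G_0$ is empty, and $G_n$ contains the event in the proposition.

Fix $j<n$. On $G_{j+1}\setminus G_j$ the event $H_j=\{t_j<S_j\le t_{j+1}\}$ occurs, and $Y$ gains $x_j/2$ at some time between $S_j$ and $t_{j+1}$. This interval has length at most $\eta s_j$. The process $B$ contributes at most $L\sqrt{s_j}\le x_j/4$. Lemma~\ref{lmart}(i), applied to $M$ stopped at $t_{j+1}$, gives
\[\PP(G_{j+1}\setminus G_j)\le e^{-k_j^2/(32L\eta)}\,\PP(H_j)=e^{-3Lk_j^2}\,\PP(H_j).\]
On $H_j$ we have $1-S_j\ge s_j/2$. Hence \eqref{low} gives
\[\PP\{Y_1>y\}\ge ce^{-2Lk_j^2}\,\PP(H_j).\]
Combine the two inequalities and sum over $j$:
\[\PP(G_n)\le C\,\PP\{Y_1>y\}\sum_{j<n}e^{-k_j^2}\le Ce^{-K^2}\,\PP\{Y_1>y\}.\qedhere\]
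\end{proof}

\subsection{Processes whose covariance ellipses are blunt}

Let $Y=(Y^1,Y^2)$ have components in $\VC(L)$. On $\{S<1\}$ define the \emph{realized covariance} $Q$ after the stopping time $S$ by
\[Q_{ij}=\frac{\qv{M^i,M^j}_1-\qv{M^i,M^j}_S}{1-S}.\]
Its ellipse $E(Q)=\{Q^{1/2}w:|w|\le1\}$ has support function $\sqrt{k^TQk}$ and coordinatewise supremum $(\sqrt{Q_{11}},\sqrt{Q_{22}})$. The inequalities
\begin{equation}\label{blunt}
Q_{11}\ge g_1^2,\qquad Q_{22}\ge g_2^2,\qquad k^TQk\le(1-\delta)(k^Tg)^2
\end{equation}
say that the point $g$ lies below this supremum and is separated from the ellipse by a line with normal $k$. So they certify that the ellipse is blunt. The matrix $Q$ is not known at time $S$. We ask that $g$ and $k$ can be chosen at that time.

\begin{definition}
Let $\delta\in(0,1)$ and $\omega:(0,1)\to[0,\infty)$. The process $Y$ is \emph{$(\delta,\omega)$-blunt} at $(y_1,y_2)$ if for every $s\in(0,1)$ and every stopping time $S$ there are $\FC_S$-measurable vectors $g\in(0,\infty)^2$ and $k\in[0,\infty)^2\setminus\{0\}$ such that
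\[\PP_S\{\text{\eqref{blunt} fails}\}\le\omega(s)\quad\text{on }\bigl\{1-s\le S<1,\ \max_i|Y^i_S-y_i|\le1\bigr\}.\]
\end{definition}

It is enough to predict $Q$ with a fixed accuracy by an $\FC_S$-measurable matrix $\Gamma$ whose correlation is bounded away from one.

\begin{lemma}\label{lpred}
Let $\rho\in[0,1)$. There are $\e,\delta>0$, depending only on $L$ and $\rho$, with the following property. If $\Gamma$ is symmetric, $\Gamma_{ii}\ge1/L$, $\Gamma_{12}\le\rho\sqrt{\Gamma_{11}\Gamma_{22}}$ and $|Q_{ij}-\Gamma_{ij}|\le\e$ for all $i,j$, then \eqref{blunt} holds with $g_i^2=\Gamma_{ii}-\e$ and $k_i=\Gamma_{ii}^{-1/2}$.
\end{lemma}
\begin{proof}
We have $k^TQk\le2+2\rho+4\e L$ and $(k^Tg)^2\ge4(1-\e L)$.
\end{proof}

\subsection{Criteria for asymptotic independence}

Fix thresholds $y_1,y_2>0$ and write
\[A_i=\{Y^i_1>y_i\},\qquad A_i^*=\Bigl\{\sup_{t\le1}Y^i_t>y_i\Bigr\}\supset A_i,\qquad y=\max(y_1,y_2).\]
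The main result is the following inequality. In this subsection constants depend only on $L$ and $\delta$.

\begin{theorem}\label{tmain}
Suppose $Y$ has components in $\VC(L)$ and is $(\delta,\omega)$-blunt at $(y_1,y_2)$. Then for all $s\in(0,1)$,
\[\PP(A_1^*\cap A_2^*)\le C\Bigl(\omega(s)^c+e^{-c/s}+e^{-cy^2s^{2\nu}}\Bigr)\bigl(\PP(A_1)+\PP(A_2)\bigr).\]
\end{theorem}

The proof uses the stopping time of Section~2.1,
\[S_K=\inf\{t<1:Y^i_t\ge y_i-K\sqrt{1-t}\text{ for }i=1,2\}\wedge1.\]

\begin{lemma}\label{llocal}
Under the conditions of the theorem there is a constant $K_0$ such that
\[\PP(A_1^*\cap A_2^*)\le\PP\{S_K\le1-s\}+Ce^{-cK^2}\bigl(\PP(A_1)+\PP(A_2)\bigr)\]
whenever $K\ge K_0$, $K^2s\le1$ and $\omega(s)\le e^{-2LK^2}$.
\end{lemma}
\begin{proof}
Set $\beta=\delta/(64L^2)$, $F=\{S_{\beta K}<1\}$ and $S=S_K$. Then $S\le S_{\beta K}$.

We first remove the paths outside $F$. Let $T$ be the first time at which a component reaches its threshold. By \eqref{low} with $K=0$ we have $\PP\{T<1\}\le C(\PP(A_1)+\PP(A_2))$. On $(A_1^*\cap A_2^*)\setminus F$ we have $T<1$, and after time $T$ the other component gains at least $\beta K\sqrt{1-T}$. By \eqref{up},
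\[\PP\bigl((A_1^*\cap A_2^*)\setminus F\bigr)\le Ce^{-cK^2}\bigl(\PP(A_1)+\PP(A_2)\bigr).\]
Since $F\subset\{S<1\}$, the lemma follows on taking expectations in the inequality
\begin{equation}\label{cond}
\PP_S(F)\le Ce^{-cK^2}\bigl(\PP_S(A_1)+\PP_S(A_2)\bigr)\qquad\text{on }\{1-s<S<1\},
\end{equation}
which we now prove. Write $r=1-S$ and $x_i=(y_i-Y^i_S)/\sqrt r$. Since $S>0$, continuity gives $\max_ix_i=K$.

\emph{Case 1: $\min_ix_i\le K/(8L)$.} By \eqref{low} one of the probabilities $\PP_S(A_i)$ is at least $ce^{-K^2/(64L)}$. On $F$ the component with $x_i=K$ gains at least $K\sqrt r/2$. So $\PP_S(F)\le e^{-K^2/(32L)}$ by \eqref{up}, and \eqref{cond} holds.

\emph{Case 2: $\min_ix_i>K/(8L)$.} Now $0<y_i-Y_S^i\le K\sqrt s\le1$, so bluntness provides vectors $g$ and $k$. Since $1/L\le Q_{ii}\le L$ and $\omega(s)<1$, we have $g_i^2\le L$. We may assume $g_i^2\ge1/L$, because raising $g_i^2$ to this value preserves \eqref{blunt}. Put $z=\min_ix_i/g_i$. Then
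\[K/(8L^{3/2})\le z\le K\sqrt L,\qquad\omega(s)\le e^{-2z^2}.\]
On $F$, at time $t=S_{\beta K}$,
\begin{align*}
k^T(M_t-M_S)/\sqrt r&\ge k^Tx-(k_1+k_2)(\beta K+L)\\
&\ge\bigl(z-\sqrt L(\beta K+L)\bigr)k^Tg\ \ge\ (1-\delta/4)\,z\,k^Tg.
\end{align*}
The last step uses $\sqrt L\beta K\le\delta z/8$, and holds if $K_0$ is large. Apply Lemma~\ref{lmart}(i) to $k^TM$ with $v=(1-\delta)(k^Tg)^2r$. As $(1-\delta/4)^2/(1-\delta)\ge1+\delta/2$, we find
\[\PP_S(F)\le e^{-(1+\delta/2)z^2/2}+e^{-2z^2}.\]
Next take $i$ with $x_i=zg_i$. The event $A_i$ occurs if $M^i_1-M^i_S>(z+L^{3/2})g_i\sqrt r$. Lemma~\ref{lmart}(ii) with $v=g_i^2r$ gives
\[\PP_S(A_i)\ge ce^{-(z+L^{3/2}+2)^2/2}-e^{-2z^2}.\]
For large $K_0$ these two bounds yield $\PP_S(F)\le Ce^{-\delta z^2/8}\,\PP_S(A_i)$, and hence \eqref{cond}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
Take
\[K^2=\min\Bigl\{\frac{\log(1/\omega(s))}{2L},\ \frac1s,\ \frac{y^2s^{2\nu}}{16}\Bigr\}.\]
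If this minimum is below $\max(K_0,4L)^2$, the inequality holds for large $C$, since $\PP(A_i^*)\le C\,\PP(A_i)$ by \eqref{low}. Otherwise apply Lemma~\ref{llocal}, and bound $\PP\{S_K\le1-s\}$ by Proposition~\ref{pearly} for the component whose threshold is $y$.
\end{proof}

\begin{corollary}\label{cmain}
Suppose $Y$ has components in $\VC(L)$ and is $(\delta,\omega)$-blunt at every point. If $\omega(s)\to0$ for $s\to0$, then $Y^1_1$ and $Y^2_1$ are asymptotically independent. If $\omega(s)\le C'e^{-c'/s}$, then $\chi(p)\le C''\exp(-c''(\log(1/p))^\theta)$ with $\theta=1/(2\nu+1)$.
\end{corollary}
\begin{proof}
Let $y_i$ be the upper $p$-quantiles. For the first statement let $p\to0$ and then $s\to0$. For the second take $s=y^{-2\theta}$ and use Lemma~\ref{ltail}.
\end{proof}

\subsection{Criteria for asymptotic dependence}

Now suppose nothing is known about the volatility except its range, as in the uncertain volatility model \cite{ALP}. Let $\AC$ be a compact convex set of positive definite $2\times2$ matrices. Let $\MC(\AC)$ be the class of continuous martingales $X$ with $X_0=0$ and $d\qv X_t=a_t\,dt$, where $a_t\in\AC$. Define
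\[D=\bigcup_{a\in\AC}E(a),\qquad g_i=\min_{a\in\AC}\sqrt{a_{ii}}.\]
The set $D$ is compact. It is convex since $(v,a)\mapsto v^Ta^{-1}v$ is convex. Inequalities between vectors are meant coordinatewise.

\begin{theorem}\label{tdep}
\begin{itemize}
\item[\rm(i)] If no point $v\in D$ satisfies $v\ge g$, then $X_1$ is asymptotically independent for every $X\in\MC(\AC)$.
\item[\rm(ii)] If some point $v\in D$ satisfies $v>g$, then there is an $X\in\MC(\AC)$ for which $X_1$ is asymptotically dependent. One may take $a_t=a(t,X_t)$ for a function $a$ with at most three values.
\end{itemize}
\end{theorem}

The construction in (ii) combines volatilities depending on rank, as in \cite{FIKP}, with a window of width $\sqrt{1-t}$. Controls on this scale are known to localize martingales; see \cite{GPZ,AZ}.

\begin{proof}
(i) Separate $D$ strictly from $g+[0,\infty)^2$. The normal $k$ is non-negative, and \eqref{blunt} holds for all $Q\in\AC$ with one value of $\delta$. Realized covariances lie in $\AC$ by convexity. So Corollary~\ref{cmain} applies with $\omega=0$.

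(ii) Scale the coordinates so that $v=(1,1)$. Then $\lambda=\max_ig_i^2<1$. Choose $a^0,a^1,a^2\in\AC$ with $v^T(a^0)^{-1}v\le1$ and $a^i_{ii}=g_i^2$ for $i=1,2$. Define
\[\Sigma_t=\{x:|x_1-x_2|\le\sqrt{1-t}\},\qquad
a(t,x)=\begin{cases}a^0&x\in\Sigma_t,\\ a^i&x\notin\Sigma_t,\ x_i=\max(x_1,x_2).\end{cases}\]
The equation $dX=a(t,X)^{1/2}dW$, $X_0=0$, has a weak solution, since its coefficient is bounded, measurable and uniformly non-degenerate \cite[Section~2.6]{K80}. Fix $y>0$ and $\lambda<\lambda_1<\lambda_2<1$. Constants below do not depend on $y$. Set
\[J=\{X^1_1>y,\ X^2_1>y\},\qquad K_t=(y-X^1_t)/\sqrt{1-t}.\]
In Lemmas~\ref{lsteer} and \ref{locc} we show that for stopping times $S$, on $\{S<1\}$,
\begin{gather}
\PP_S(J)\ge c\exp\bigl(-(K_S^+)^2/(2\lambda_2)\bigr)\qquad\text{if }X_S\in\Sigma_S,\label{steer}\\
\EE_S\int_S^1\frac{dt}{(1+K_t^2)(1-t)}\le C.\label{occ}
\end{gather}

Choose a $C^2$ function $\psi$ with $\psi(z)\ge|z|/2$, and with equality for $|z|\ge1$. Define
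\[m=\frac{x_1+x_2}2+\sqrt{1-t}\;\psi\Bigl(\frac{x_1-x_2}{\sqrt{1-t}}\Bigr),\qquad w=\frac{y-m}{\sqrt{\lambda(1-t)}},\qquad f(t,x)=\bar\Phi(w).\]
Then $m\ge\max(x_1,x_2)$, with equality off $\Sigma_t$. Let $T$ be the first time at which a component of $X$ reaches $y$. On $\{T<1\}$ we have $f(T,X_T)\ge1/2$.

Consider the drift of $f(t,X_t)$ for $t<T$. Off $\Sigma_t$, with $X^i$ the larger component, it equals
\[\frac{(g_i^2-\lambda)\,w\varphi(w)}{2\lambda(1-t)}\le0.\]
On $\Sigma_t$ we have $w=K_t/\sqrt\lambda+O(1)$. Moreover $|\nabla w|^2+|\nabla^2w|\le C/(1-t)$ and $|\partial_tw|\le C(1+|w|)/(1-t)$. So the drift there is at most
\[\frac{C(1+|w|)\varphi(w)}{1-t}\le\frac{Ce^{-K_t^2/(2\lambda_1)}}{1-t}.\]
Since $K_t>0$ for $t<T$, It\^o's formula gives
\[\PP\{T<1\}\le2f(0,0)+C\,\EE\int_0^1\mathbf 1\{X_t\in\Sigma_t,\,K_t>0\}\,e^{-K_t^2/(2\lambda_1)}\frac{dt}{1-t}.\]
The first term is at most $C\,\PP(J)$, by \eqref{steer} with $S=0$. Split the integral according to $n-1<K_t\le n$. Let $T_n$ be the first time $t<1$ with $X_t\in\Sigma_t$ and $K_t\le n$. By \eqref{occ} the $n$th part is at most $C(1+n^2)e^{-(n-1)^2/(2\lambda_1)}\PP\{T_n<1\}$. By \eqref{steer} we have $\PP\{T_n<1\}\le Ce^{n^2/(2\lambda_2)}\PP(J)$. The resulting series converges because $\lambda_1<\lambda_2$. Hence
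\[\PP\{\max(X^1_1,X^2_1)>y\}\le\PP\{T<1\}\le C\,\PP(J).\]
For small $p$ let $y$ be the larger of the two upper $p$-quantiles. The left side is at least $p$, and $\PP(J)\le p\chi(p)$. So $\chi(p)\ge1/C$.
\end{proof}

\begin{corollary}
Allow both volatilities to vary in $[1,\kappa]$ and the correlation in $[0,\rho]$, where $\rho<1$. If $\kappa^2(1+\rho)<2$, all such martingales are asymptotically independent at time 1. If $\kappa^2(1+\rho)>2$, some are asymptotically dependent.
\end{corollary}
\begin{proof}
The set $\AC$ is convex and $g=(1,1)$. The maximum of $v_1+v_2$ over $D$ is $\kappa\sqrt{2(1+\rho)}$, and it is attained on the diagonal.
\end{proof}

\section{Diffusions and their sample clouds}

Let $X$ be as in Theorem~\ref{t0}. It is a strong Markov process \cite[Chapter~7]{SV}. By a translation and a change of time scale we may assume that $X_0=0$ and that the horizon is 1. Constants now depend on the coefficients. Time homogeneity allows us to sharpen Proposition~\ref{pearly}. The idea is to find a fast stretch of the path and give it more time.

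\begin{lemma}\label{lshift}
For large $y$ we have $\PP\{X^i_{1-1/y}>y\}\le Ce^{-cy}\,\PP\{X^i_1>y\}$.
\end{lemma}
\begin{proof}
Let $s=1/y$, and let $h(t,x)$ be the probability that $X^i_t>y$ for the diffusion started in $x$. Lemma~\ref{lharn} gives
\begin{equation}\label{harn}
h(t,x')\le Ce^{C_1|x-x'|^2/r}\,h(t+r,x),\qquad 0<r\le2t,\quad t+r\le1.
\end{equation}
Divide $[0,1-2s]$ into equal intervals $[t_j,t_{j+1}]$ of length $\tau\in[\beta s/2,\beta s]$, and let $\Delta_j=X_{t_{j+1}}-X_{t_j}$. The coefficients are bounded, so $\EE_{t_j}\exp(2c_1|\Delta_j|^2/\tau)\le C$ for a constant $c_1>0$ which does not depend on $\tau$. Fix $\beta=\min(1,c_1/C_1)$.

If $X^i_{1-s}>y$, then either $X^i_{1-s}-X^i_{1-2s}>y/2$, or one of the events $E_j=\{|\Delta_j|\ge y\tau/2\}$ occurs. The first alternative has probability at most $Ce^{-cy^3}$. This is negligible, since $h(1,0)\ge ce^{-Cy^2}$ by \eqref{low}. For the second, use the Markov property and \eqref{harn} with $r=s+\tau$:
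\begin{align*}
\PP\bigl(E_j\cap\{X^i_{1-s}>y\}\bigr)&=\EE\bigl[h(1-s-t_{j+1},X_{t_{j+1}})\mathbf 1_{E_j}\bigr]\\
&\le C\,\EE\bigl[h(1-t_j,X_{t_j})\,e^{c_1|\Delta_j|^2/\tau}\mathbf 1_{E_j}\bigr]\\
&\le Ce^{-c_1y^2\tau/4}\,\EE h(1-t_j,X_{t_j})\ \le\ Ce^{-cy}h(1,0).
\end{align*}
There are $O(y)$ intervals, and the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{rate}]
The components of $Y=(X^1,X^2)$ lie in some class $\VC(L)$. In Lemma~\ref{lpred} let $\Gamma$ be the corresponding block of $a(X_S)$. By uniform continuity, $|Q_{ij}-\Gamma_{ij}|\le\e$ unless $X$ moves a fixed distance after time $S$. So $Y$ is $(\delta,\omega)$-blunt everywhere with $\omega(s)=Ce^{-c/s}$.

Let $y=y_i$ be the larger threshold. Take $s=2/y$ and $K^2=\alpha y$. For small $\alpha>0$ and large $y$, Lemma~\ref{llocal} applies. On $\{S_K\le1-s\}$ at least half of the time $1-S_K$ lies before $1-1/y$. Use \eqref{low} with horizon $1-1/y$, and then Lemma~\ref{lshift}:
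\[\PP\{S_K\le1-s\}\le Ce^{CK^2}\,\PP\{X^i_{1-1/y}>y\}\le Ce^{C\alpha y-cy}\,\PP(A_i).\]
If $\alpha$ is small enough, we obtain $\PP(A_1\cap A_2)\le Ce^{-c'y}(\PP(A_1)+\PP(A_2))$ with $c'>0$. The upper $p$-quantiles have order $\sqrt{\log(1/p)}$, which gives \eqref{rate}.
\end{proof}

To complete the proof of Theorem~\ref{t0} we raise the volatility in a strip around the diagonal. Let $\sigma_0$ be smooth with values in $[1,\sqrt3]$, equal to $\sqrt3$ on $[-1,1]$ and to 1 off $[-2,2]$. For independent Brownian motions $Z$ and $W$ set
\[U_t=\int_0^t\sigma_0(Z_r)\,dW_r,\qquad X=(U+Z,\,U-Z).\]
This diffusion satisfies the conditions of Theorem~\ref{t0}.

\begin{proposition}\label{psharp}
The vector $X_1$ satisfies $\chi(p)\ge c\exp(-C\sqrt{\log(1/p)})$. Scale $n$ independent copies of $X_1$ by $\sqrt{6\log n}$, and let $\e>0$. With probability tending to one, the sample cloud lies in the wedge
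\[x_1+x_2+\sqrt2\,|x_1-x_2|\le2+\e\]
and contains a point of $(1-\e,\infty)^2$.
\end{proposition}
\begin{proof}
Choose a $C^2$ function $\psi$ which vanishes on $[-2,2]$, with $|\psi'|\le1$, $|\psi''|\le1$ and $\psi(z)\ge|z|-3$. The process $U+\sqrt2\,\psi(Z)$ has drift at most 1 and variance rate $\sigma_0^2+2(\psi')^2\le3$. So for $y\ge6$,
\[\PP\{X^1_1>y\}\le\PP\{U_1+\sqrt2\,|Z_1|>y\}\le e^{-(y-6)^2/6}.\]
Given a path of $Z$ which stays in $[-1,1]$, the variable $U_1$ is centered normal with variance 3. Hence
\[\PP\{X^1_1>y,\,X^2_1>y\}\ge c\,\bar\Phi\bigl((y+1)/\sqrt3\bigr)\ge ce^{-(y+3)^2/6}.\]
The marginals are equal. Their upper $p$-quantile $y$ is asymptotic to $\sqrt{6\log(1/p)}$, and $\chi(p)\ge ce^{-3y}$. By the same bounds, the expected number of sample points outside the wedge tends to zero, and the expected number in $(1-\e,\infty)^2$ tends to infinity.
\end{proof}

So these sample clouds have a sharp vertex at their coordinatewise supremum, and the coefficient of tail dependence of Ledford and Tawn \cite{LT} equals one. In the truncated gamma model with a regular angular density, a pointy limit set implies asymptotic dependence \cite{LW}. Here the components are asymptotically independent.

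\section{Examples}

\begin{example}[Stochastic volatility]
Let $dY=b_t\,dt+\sigma_t\,dW$, $Y_0=0$, where $b_t$, $a_t=\sigma_t\sigma_t^T$ and $a_t^{-1}$ are bounded. Suppose that for each $\e>0$ the probability $\PP_S\{\sup_{t\ge S}|a_t-a_S|>\e\}$ tends to zero for $s\to0$, uniformly over outcomes and over stopping times $S\ge1-s$. Lemma~\ref{lpred} with $\Gamma=a_S$ and Corollary~\ref{cmain} give asymptotic independence. The condition holds if $a_t$ is a uniformly continuous function of an It\^o process with bounded coefficients, whatever its correlation with $W$. It also holds if $a_t$ switches between regimes at bounded rates.
\end{example}

\begin{example}[Unbounded drift and invariant laws]
Keep the conditions on $a$ in Theorem~\ref{t0}. Let $b=b_0+b_1$, where $b_1$ is bounded and measurable, and $b_0$ is $C^2$ with bounded first and second derivatives. By smoothing, every Lipschitz drift has this form. Let $\phi_t$ be the flow of $b_0$, and put $Y_t=\phi_{1-t}(X_t)-\phi_1(X_0)$. Since $\partial_t\phi_t=(D\phi_t)b_0$, It\^o's formula gives
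\[dY_t=D\phi_{1-t}(X_t)\,\sigma(X_t)\,dW_t+(\text{bounded})\,dt.\]
The matrix $D\phi_{1-t}$ and its inverse are bounded, so the components of $Y$ lie in some $\VC(L)$. For $t\ge S\ge1-s$ we have $D\phi_{1-t}=I+O(s)$. By Gronwall's lemma, $X_t$ stays within any fixed distance of $\phi_{t-S}(X_S)$, except with conditional probability at most $Ce^{-c/s}$. Let $\Gamma$ be the average over $[S,1]$ of the relevant block of $a(\phi_{t-S}(X_S))$. Both parts of Corollary~\ref{cmain} then apply to any two components of $X_1$.

Now assume also that $\xi^TDb_0(x)\xi\le-\gamma|\xi|^2$ for some $\gamma>0$, and let $(X_t)_{t\le0}$ be a stationary solution. The variational equations give $|D\phi_t|+|D^2\phi_t|\le Ce^{-\gamma t}$. Let $x_*$ be the zero of $b_0$, and set
\[Y_r=\phi_{-t}(X_t)-x_*,\qquad r=e^{\gamma t}\in(0,1].\]
In the clock $r$ the drift and variance rate are bounded, and $Y_r\to0$ for $r\to0$. The variance rate is bounded below for $r\ge1/2$. So the components lie in some $\VC(L)$, and bluntness follows as above. Hence \emph{the invariant law has asymptotically independent components}. No reversibility is needed.
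\end{example}

\begin{example}[Unbounded volatility]
Consider a bivariate model of normal SABR type, started from a point:
\[dX^i=\sigma^i\,dW^i,\qquad d\log\sigma^i=\alpha_i\,d\tilde W^i+\mu^i_t\,dt.\]
Here $\alpha_i>0$, the $\mu^i$ are bounded and adapted, and the four Brownian motions have constant correlations. Assume the conditional covariance of $(W^1,W^2)$ given $(\tilde W^1,\tilde W^2)$ is non-singular. A common volatility is allowed. For thresholds $x_i$ put $R^i=\operatorname{arsinh}((X^i-x_i)/\sigma^i)$. Then
\[dR^i=\operatorname{sech}(R^i)\,dW^i-\alpha_i\tanh(R^i)\,d\tilde W^i+(\text{bounded})\,dt.\]
So $Y^i=R^i-R^i_0$ lies in $\VC(L)$, and $\{X^i_1>x_i\}=\{Y^i_1>y_i\}$ with $y_i=-R^i_0\sim\log x_i$. The covariance rate of $R$ is a continuous non-singular function of $R$. Hence $Y$ is $(\delta,\omega)$-blunt at $(y_1,y_2)$ with $\omega(s)=Ce^{-c/s}$. None of $L,\delta,\omega$ depends on the thresholds. By Theorem~\ref{tmain}, $X^1_1$ and $X^2_1$ are asymptotically independent.
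\end{example}

\begin{example}[The stochastic heat equation]
Let $U$ be the mild solution \cite{Walsh} of $\partial_tU=\frac12\partial_x^2U+\sigma(U)\dot W$ on the line, with space-time white noise and a bounded deterministic initial function. Let $\sigma$ be Lipschitz and bounded between positive constants. We show that $U(1,x_1)$ and $U(1,x_2)$ are asymptotically independent for $x_1\ne x_2$. With $p_t$ the heat kernel, they are, up to additive constants, the terminal values of the martingales
\[M^i_t=\int_0^t\!\!\int p_{1-r}(x_i-z)\,\sigma(U(r,z))\,W(dr,dz).\]
Since $\int p_t^2=(4\pi t)^{-1/2}$, these lie in some $\VC(L)$ in the clock $1-\sqrt{1-t}$.

Let $T<1$ be a stopping time with $\sqrt{1-T}\le s$. For $t>T$ define $\bar U(t,z)$ by stopping the stochastic integral in the mild equation for $U(t,z)$ at $T$. Then $\EE_T|U(t,z)-\bar U(t,z)|^2\le Cs$. The number $\sqrt\pi\,Q_{ii}$ is an average of $\sigma^2(U(t,z))$ with $\FC_T$-measurable weights. Define $\Gamma_{ii}$ by replacing $U$ by $\bar U$, and put $\Gamma_{12}=0$. As $p_t(x_1-x_2)$ is bounded in $t$, we have $|Q_{12}|\le Cs$. So $\EE_T|Q_{ij}-\Gamma_{ij}|\le C\sqrt s$, and Corollary~\ref{cmain} applies with $\omega(s)=C\sqrt s$.
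\end{example}

\begin{example}[Hitting times]
We recover the conclusion of \cite{STI} under the conditions of Theorem~\ref{t0}. Let $X_0=0$, fix barriers $\ell_i>0$, and put $\tau_i=\inf\{t:X^i_t>\ell_i\}$ and $p_i=\PP\{\tau_i<t_i\}$. We claim that
\[\PP\{\tau_1<t_1,\,\tau_2<t_2\}=o(p_1+p_2),\qquad t_1\le t_2\to0.\]
The processes $r\mapsto X_{tr}/\sqrt t$, $t\le1$, satisfy our conditions with the same $L,\delta,\omega$. Fix $K\ge2L$, and let $E$ be the event that $X^2$ exceeds $\ell_2-K\sqrt{t_2-t_1}$ before time $t_1$. By \eqref{low}, $\PP(E)\le Ce^{LK^2}p_2$. Theorem~\ref{tmain} with horizon $t_1$ gives $\PP(\{\tau_1<t_1\}\cap E)=o(p_1+p_2)$. By \eqref{up}, the complement of $E$ contributes at most $e^{-K^2/(8L)}p_1$. Now let $K\to\infty$.
\end{example}

\section{Conclusion}

For continuous processes with bounded volatility, asymptotic independence follows from a condition on the last stretch of the path alone. The covariance ellipse of that stretch has to be blunt in a predictable way, whereas the sample clouds themselves may have a sharp vertex. In particular, no choice of a bounded, uniformly continuous and uniformly non-degenerate local covariance produces tail dependence. The decay of $\chi(p)$ may however be slower than any power of $p$, so such models can look asymptotically dependent at practical levels.

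Three questions are not settled here. Theorem~\ref{tdep} does not cover the case where $D$ meets the quadrant $g+[0,\infty)^2$ only in its boundary. The exponent $\theta$ in Corollary~\ref{cmain} has not been optimized. Processes whose paths have jumps would need a substitute for Proposition~\ref{pearly}.

\appendix
\section{Appendix}
\subsection{Supplementary results}

The first two lemmas use the notation of the proof of Theorem~\ref{tdep}(ii).

\begin{lemma}\label{lsteer}
Inequality \eqref{steer} holds for every $\lambda_2\in(0,1)$.
\end{lemma}
\begin{proof}
Condition on $\FC_S$, and write $r=1-S$, $K=K_S^+$ and $z=X^1_S-X^2_S$. Then $|z|\le\sqrt r$. Let $\e\in(0,1/2)$ and $R\ge1$. Define a path $\pi$ on $[S,1]$ by $\pi_S=X_S$ and
\[\dot\pi_t=\frac{K+R}{\sqrt r}\,(1,1)+\frac z{\e r}\,(0,1)\,\mathbf 1\{t\le S+\e r\}.\]
From time $S+\e r$ on it runs along the diagonal. It ends with both coordinates at least $y+R\sqrt r$. Put $N=X-\pi$ and
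\[I=\int_S^1\dot\pi_t^Ta_t^{-1}\,dN_t,\qquad H=\int_S^1\dot\pi_t^Ta_t^{-1}\dot\pi_t\,dt\le C_\e(K+R)^2.\]
By Girsanov's theorem there is a measure $\QQ$ with $d\PP_S/d\QQ=e^{-I-H/2}$ under which $N$ is a martingale with covariance rate $a_t$.

Let $G$ be the event that $|N^1-N^2|\le\sqrt{\e r}$ on $[S,1]$. The quadratic variation of $N^1-N^2$ is at most $Cr$. A time change therefore gives $\QQ(G)\ge3q$, for a constant $q=q(\e)>0$ which does not depend on $K$, $R$ or $r$. On $G$ we have $X_t\in\Sigma_t$, and hence $a_t=a^0$, for $S+\e r\le t\le1-\e r$. It follows that
\[H\le(1+C\e)(K+R)^2+C/\e\qquad\text{on }G.\]
Fix $\e$ with $1+C\e<1/\lambda_2$. By Chebyshev's inequality we may then choose constants $R$ and $C'$ such that
\[\QQ\{\min_iN^i_1\le-R\sqrt r\}\le q,\qquad\QQ\{I>C'(K+R)\}\le q.\]
The part of $G$ outside these two events lies in $J$ and has $\QQ$-probability at least $q$. Hence
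\[\PP_S(J)\ge q\exp\Bigl(-\tfrac12(1+C\e)(K+R)^2-C'(K+R)-C/\e\Bigr)\ge ce^{-K^2/(2\lambda_2)}.\qedhere\]
\end{proof}

\begin{lemma}\label{locc}
Inequality \eqref{occ} holds.
\end{lemma}
\begin{proof}
We have $dK_t=\frac12K_t(1-t)^{-1}dt-(1-t)^{-1/2}dX^1_t$. Let $\mu=3\max_\AC a_{11}$. The process $K_t^2/(K_t^2+\mu)$ takes values in $[0,1]$, and its drift is
\[\frac{\mu\bigl(K_t^4+(\mu-3a_{11})K_t^2+a_{11}\mu\bigr)}{(K_t^2+\mu)^3(1-t)}\ge\frac c{(1+K_t^2)(1-t)}.\]
Integrate over $[S,1)$ and take conditional expectations.
\end{proof}

\begin{lemma}\label{lharn}
Inequality \eqref{harn} holds, with constants which do not depend on $y$.
\end{lemma}
\begin{proof}
We use the Harnack inequality of Krylov and Safonov \cite{KS}. Let $h\ge0$ solve $\partial_th=\frac12\operatorname{tr}(a\nabla^2h)+b^T\nabla h$ on $(0,2)\times\RR^d$, in the Sobolev class $W^{1,2}_{d+1,\mathrm{loc}}$. Then $h(t,x')\le Ch(t+\rho^2,x)$ whenever $|x-x'|\le\rho$ and $4\rho^2\le t\le1$. The constant depends only on $d$ and on the bounds for $a$, $a^{-1}$ and $b$. Apply this $n=\lceil8+|x-x'|^2/r\rceil$ times along the segment from $x'$ to $x$, with $\rho^2=r/n$. This gives \eqref{harn} for every such solution.

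Since $a$ is uniformly continuous, the Cauchy problem with initial function $0\le f\in C_c^\infty(\RR^d)$ has a solution in this class \cite{K08}. By It\^o's formula for Sobolev functions \cite[Section~2.10]{K80}, it is the expectation of $f(X_t)$ for the diffusion started in $x$. Now let $f$ increase to the indicator of the open halfspace $\{x_i>y\}$.
\end{proof}

\end{document}
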